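\documentclass{article}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\hook}{\lrcorner\,}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\aff}{\lie{aff}(\R)}
\newcommand{\slr}{\lie{sl}(2,\R)}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
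\DeclareMathOperator{\re}{Re}
\newcommand{\Span}[1]{\operatorname{Span}\left\{#1\right\}}

\begin{document}
\title{Homogeneous hypo structures in dimension five}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the hypo structures on five-manifolds that are invariant under a transitive Lie group, with no assumption on the group or on the isotropy. On Lie algebras they form thirteen explicit families; two more families occur when the isotropy has positive dimension. In particular, every non-solvable Lie algebra of dimension five is hypo, and the list of solvable hypo Lie algebras is recovered without using the classification of solvable Lie algebras. As an application, we show that a closed connected group of automorphisms acting with cohomogeneity one on a complete six-manifold with holonomy $\SU(3)$ is compact.
\end{abstract}

\vskip5pt\centerline{\small\textbf{MSC classification}: Primary 53C25; Secondary 53C30, 53C29, 17B30, 32V05}\vskip15pt

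\section*{Introduction}

Hypo structures were defined by Conti and Salamon \cite{CS} in order to describe real hypersurfaces of Calabi--Yau threefolds intrinsically. An $\SU(2)$-structure on a five-manifold consists of forms that can be written, in a suitable coframe at each point, as
\begin{equation}\label{eqn:frame}
\alpha=f^5,\quad \omega_1=f^{12}+f^{34},\quad \omega_2=f^{13}+f^{42},\quad \omega_3=f^{14}+f^{23}.
\end{equation}
It is \emph{hypo} when
\[d\omega_1=0,\quad d(\alpha\wedge\omega_2)=0,\quad d(\alpha\wedge\omega_3)=0.\]
An oriented hypersurface in a six-manifold with a parallel $\SU(3)$-structure inherits a hypo structure, and every real-analytic hypo structure arises in this way. Homogeneous hypo manifolds are therefore the principal orbits of Calabi--Yau threefolds of cohomogeneity one, complete or not.

The nilpotent Lie algebras that carry a hypo structure were found in \cite{CS}, and the solvable ones by Conti, Fern\'andez and Santisteban \cite{CFS}, who tested each entry of Mubarakzyanov's list against a series of obstructions. These results settle existence. The structures themselves have been classified under further hypotheses: on nilpotent Lie algebras by Conti \cite{Conti}, in the solvable hypo-contact case in \cite{AFFU}, in the double hypo case with $b_1>0$ in \cite{FIMU}, and on $(\SU(2)\times\SU(2))/\mathrm{U}(1)$ by Foscolo and Haskins \cite{FH}. The closely related $\eta$-Einstein Sasakian Lie algebras are classified in \cite{AFV}. Non-solvable examples appear in \cite{AFV,CFS,FIMU}.

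\medskip
In this paper we remove all of these hypotheses, and determine every homogeneous hypo structure in dimension five up to equivalence (Theorem~\ref{thm:main}). On Lie algebras, the outcome is the following list of disjoint families. The Lie algebras are named as in \cite{CFS}, an entry in brackets lists $de^1,\dotsc,de^5$, and the last column is the number of parameters up to equivalence.
\[\begin{array}{l|l|c|}
\text{family}&\text{Lie algebra}&\text{parameters}\\
\hline
\cU_1&\R^4\rtimes_A\R,\quad A\in\lie{sp}(4,\R)&6\\
\cU_2&\lie{g}_3\oplus\R^2,\quad \lie{g}_3\text{ unimodular}&5\\
\cU_3&D_1=(e^{24}+e^{35},0,0,0,0)&2\\
\cU_4&D_2=(e^{34}+e^{25},e^{35},0,0,0)&3\\
\cU_5&D_{18}(-1,-1)=(-e^{14},-e^{25},e^{34}+e^{35},0,0)&4\\
\cU_6&D_{20}(-2,0)=(2e^{14},-e^{24}-e^{35},e^{25}-e^{34},0,0)&4\\
\cU_7&\slr\ltimes\R^2&3\\
\hline
\cN_1&D_4(1,-3)=(-2e^{15}-e^{23},-e^{25},-e^{35},3e^{45},0)&3\\
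\cN_2&D_4(-2,3)=(e^{15}-e^{23},-e^{25},2e^{35},-3e^{45},0)&3\\
\cN_3&D_{15}(-1)=(-e^{15}-e^{24},-e^{34},e^{35},-e^{45},0)&3\\
\cN_4&D_{22}=(e^{23}+2e^{14},e^{24}+e^{35},e^{34}-e^{25},0,0)&3\\
\cN_5&\lie{e}(2)\oplus\aff&4\\
\cN_6&\lie{su}(2)\oplus\aff,\quad \slr\oplus\aff&4\\
\hline
\end{array}\]
Here $\lie{e}(n)$ is the Lie algebra of Euclidean motions of $\R^n$, and $\aff=(0,e^{12})$. Two further families $\cI_1$, $\cI_2$ correspond to isotropy $\lie{u}(1)$ and $\lie{su}(2)$. Forgetting the structures, one recovers the main theorem of \cite{CFS}, and finds that all five non-solvable Lie algebras of dimension five are hypo (Corollary~\ref{cor:algebras}).

Our argument does not go through a list of solvable Lie algebras. We regard a hypo structure as a complex subalgebra that is isotropic and positive for a closed two-form, and subject to a trace condition. As in \cite{AFFU,FIMU}, we then adapt the frame to a closed one-form. The main point is a dichotomy (Lemma~\ref{lemma:dichotomy}): either the kernel of this form has a central element in a specific plane, or the structure is of tube type. In the first case the Jacobi identity reduces to six equations, which we solve by hand. The second case leads to commuting $3\times3$ matrices. Tubes are familiar from the classification of homogeneous CR hypersurfaces in $\C^3$ \cite{DMT,FK,Loboda}. That classification is up to local CR equivalence, so it does not record $\omega_1$ or the volume form, and we make no use of it.

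\medskip
Finally, we ask which of these structures occur in a complete manifold. For five-dimensional nilpotent groups \cite{Conti}, and more generally split-solvable ones \cite{BCFG}, a complete Calabi--Yau threefold of cohomogeneity one is flat. For arbitrary groups, Theorem~\ref{thm:complete} shows that holonomy equal to $\SU(3)$ forces the group to be compact.

\section{A complex description}
\label{sec:complex}
Let a connected Lie group $G$ act transitively and effectively on a five-manifold, preserving an $\SU(2)$-structure. Let $\lie{h}\subset\lie{g}$ be the isotropy algebra at a point. We view $\alpha$ and the $\omega_i$ as forms on $\lie{g}$, and write $\omega=\omega_1$. An \emph{adapted frame} is a basis $X,Y,E,F,T$ of $\lie{g}/\lie{h}$ dual to a coframe satisfying \eqref{eqn:frame}, where we allow $\omega_2+i\omega_3$ to be multiplied by a constant of modulus one. Thus $T$ spans the kernel of $\omega$, and
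\[D=\Span{X,Y,E,F}=\ker\alpha\]
has a complex structure with $JX=Y$, $JE=F$. Adapted frames differ by the action of $\mathrm{U}(2)$ on $D$.

\begin{definition}
Two invariant $\SU(2)$-structures are \emph{equivalent} if an isomorphism of the pairs $(\lie{g},\lie{h})$ maps an adapted frame to an adapted frame.
\end{definition}

Let $\lie{q}\subset\lie{g}_\C$ be the preimage of the span of $X-iY$ and $E-iF$. A vector $Z\in\lie{q}$ is a unit vector when $\omega(Z,\bar Z)=i$. We shall use the condition $d\omega=0$ in the form
\[\omega([x,y],z)+\omega([y,z],x)+\omega([z,x],y)=0.\]

\begin{lemma}\label{lemma:complex}
The structure is hypo if and only if $d\omega=0$, $\lie{q}$ is a subalgebra, and $\ad W$ acts on $\lie{g}_\C/\lie{q}$ with trace zero for all $W\in\lie{q}$.
\end{lemma}
\begin{proof}
The form $\psi=\alpha\wedge(\omega_2-i\omega_3)$ is decomposable, and its kernel $\lie{q}$ has codimension three. A four-form whose kernel contains $\lie{q}$ is zero. Hence $d\psi=0$ if and only if $W\hook d\psi=\Lie_W\psi$ vanishes for all $W\in\lie{q}$. This says that $\ad W$ preserves $\lie{q}$ and is traceless on the quotient.
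\end{proof}

Until Section~\ref{sec:isotropy} we assume that $\lie{h}=0$, so that $\lie{g}$ is a five-dimensional Lie algebra with a hypo structure.

\begin{lemma}\label{lemma:basic}
The following hold.
\begin{enumerate}
\item[(a)] $\tr\ad T=0$, and $\lie{g}$ is unimodular if and only if $\lie{q}$ is abelian.
\item[(b)] If $\lie{g}$ is unimodular and $d\alpha=0$, then $D$ is an abelian ideal.
\item[(c)] If $X$ and $Y$ are central, then $\Span{E,F,T}$ is a unimodular ideal.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Since $\Lie_T\omega=0$, the map $\ad T$ is symplectic on $\lie{g}/\R T$, and so traceless. By Lemma~\ref{lemma:complex}, an element of $\lie{q}$ has the same trace on $\lie{g}_\C$ and on $\lie{q}$. Now $\lie{g}_\C=\lie{q}+\bar{\lie{q}}+\C T$, and a two-dimensional Lie algebra is unimodular if and only if it is abelian.

(b) The ideal $D$ is unimodular, so its exact four-forms vanish. For $\beta\in D^*$, the form $d\beta\in\Lambda^2D^*$ has type $(1,1)$ by (a), and $d\beta\wedge\omega=0=d\beta\wedge d\beta$. It is thus anti-self-dual with zero square, hence zero.

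(c) As $\omega$ is closed, $[\lie{g},\lie{g}]$ is $\omega$-orthogonal to $X$ and $Y$. Unimodularity follows from (a).
\end{proof}

\section{Reduction along a closed one-form}
\label{sec:reduction}
Throughout this section we assume that there is a closed one-form $\beta\neq0$ with $\beta(T)=0$. If $\lie{g}$ is not unimodular we take $\beta=\tr\ad$, as Lemma~\ref{lemma:basic} allows. In either case $\lie{u}=\ker\beta$ is a unimodular ideal. Choose an adapted frame with $X$ orthogonal to $\lie{u}$ and $t=\tr\ad X\geq0$, and set
\[Z=\tfrac1{\sqrt2}(E-iF),\qquad \lie{k}=\Span{Y,T}.\]
Then $t=0$ precisely when $\lie{g}$ is unimodular, and $\lie{k}$ is the kernel of $\omega|_{\lie{u}}$. We remain free to \emph{rotate} $Z$, that is, to multiply it by a constant of modulus one.

\begin{lemma}\label{lemma:brackets}
The space $\lie{k}$ is an abelian subalgebra. There exist $p\in\lie{k}^*$, $s\in\lie{k}_\C^*$, $N\in\operatorname{End}\lie{k}_\C$, $B\in\operatorname{End}\lie{k}$ and $C\in\lie{k}$ such that, for $U\in\lie{k}$,
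\begin{equation}\label{eqn:brackets}
\begin{aligned}
{}[U,Z]&=ip(U)Z+s(U)\bar Z+NU,& [Z,\bar Z]&=-\bar\sigma Z+\sigma\bar Z+iC,\\
[X,U]&=BU-i\overline{\nu(U)}Z+i\nu(U)\bar Z,& [X,Z]&=tZ+i[Y,Z],
\end{aligned}
\end{equation}
where $\sigma=\tr N$ and $\nu(U)=\omega(X,NU)$. Moreover
\begin{equation}\label{eqn:traces}
\omega(X,C)=2(t-p(Y)),\qquad \tr B=2p(Y)-t.
\end{equation}
Conversely, any Lie bracket of this form defines a hypo structure.
\end{lemma}
\begin{proof}
Being the kernel of a closed form on $\lie{u}$, the space $\lie{k}$ is a subalgebra, and it acts symplectically on $\lie{u}/\lie{k}$. This gives the first formula, with $p$ real. Since $\lie{u}$ is unimodular, so is $\lie{k}$, which is therefore abelian. The second formula follows from $\tr\ad Z=0$ and the fact that $[Z,\bar Z]$ is imaginary. The third is the condition $d\omega(X,U,Z)=0$.

The bracket $[X-iY,Z]$ lies in $\lie{q}\cap\lie{u}_\C=\C Z$. By Lemma~\ref{lemma:complex} its coefficient is $\tr\ad(X-iY)=t$, which gives the fourth formula. The equations \eqref{eqn:traces} express $d\omega(X,Z,\bar Z)=0$ and $\tr\ad X=t$. The remaining components of $d\omega$ vanish identically for brackets of this form, so the converse follows from Lemma~\ref{lemma:complex}.
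\end{proof}

We call the frame \emph{tubular} if $N$ is real and $s=-ip$. In this case $[U,Z]=\sqrt2\,p(U)F+NU$ is real, and \eqref{eqn:brackets} shows that
\begin{equation}\label{eqn:tube}
\lie{m}=\Span{Y,F,T}\text{ is an abelian ideal, and }[X,E]=tE.
\end{equation}

\begin{lemma}\label{lemma:dichotomy}
Either some non-zero $K\in\lie{k}$ is central in $\lie{u}$, or $t=0$ and the frame is tubular after rotating $Z$.
\end{lemma}
\begin{proof}
Suppose that there is no such $K$. The $\lie{k}$-components of the Jacobi identity for $(U,Z,\bar Z)$ and $(U,U',Z)$ are
\begin{gather}
\bar NN-N\bar N=\sigma\bar N-\bar\sigma N,\label{eqn:NN}\\
ip(U')NU+s(U')\bar NU=ip(U)NU'+s(U)\bar NU'.\label{eqn:UU}
\end{gather}
Rotate $Z$ so that $\sigma$ is real, and write $N=N_1+iN_2$. Then
\[[N_1,N_2]=-\sigma N_2,\qquad \tr N_1=\sigma,\qquad \tr N_2=0.\]
We claim that $N$ is a complex multiple of a real matrix. If $\sigma=0$, this holds because commuting elements of $\slr$ are linearly dependent. If $\sigma\neq0$ and the claim fails, then $N_2$ is non-zero and nilpotent, and its kernel $\R K$ is preserved by $N_1$. The eigenvalues $a$, $b$ of $N_1$ on $\R K$ and $\lie{k}/\R K$ satisfy $a-b=-\sigma$ and $a+b=\sigma$. Thus $NK=0$. For $U\notin\R K$, the vectors $NU$ and $\bar NU$ are independent, since the claim fails. Then \eqref{eqn:UU} with $U'=K$ gives $p(K)=s(K)=0$, so $K$ is central in $\lie{u}$, a contradiction.

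We may therefore rotate $Z$ so that $N$ is real. As $\lie{k}$ acts on $\lie{u}/\lie{k}$ by commuting elements of $\slr$, some $K\neq0$ has $p(K)=s(K)=0$. By assumption $NK\neq0$, so \eqref{eqn:UU} gives $s=-ip$, and the frame is tubular.

Suppose that $t>0$. By \eqref{eqn:tube}, $\ad E$ is nilpotent on $\lie{m}$. Its kernel in $\lie{m}$ is central in $\lie{u}$, so it meets $\lie{k}$ trivially, and is a line $\R z$. It follows that the eigenvalues of $\ad X$ on $\lie{m}$ are $c-t$, $c$, $c+t$, the last being attained on $z$. Since $\tr\ad X=t$, we have $c=0$. Now $d\omega(X,E,z)=0$ reads $2t\,\omega(E,z)=0$. Hence $z\in\lie{k}$, a contradiction.
\end{proof}

Consider now the case in which the elements of $\lie{k}$ that are central in $\lie{u}$ form a line $\R K$. We choose a basis $U,K$ of $\lie{k}$ and a constant $\epsilon$ in one of two ways:
\[\epsilon=0,\quad U=T,\quad K=Y;\qquad\text{or}\qquad\epsilon=1,\quad U=Y,\quad K=T-\kappa Y.\]
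The vector $[X,K]=BK$ lies in $\lie{k}$ and is central in $\lie{u}$, so it is a multiple of $K$. Write $p$, $s$ for $p(U)$, $s(U)$. Then \eqref{eqn:brackets} becomes
\begin{equation}\label{eqn:normal}
\begin{aligned}
{}[U,Z]&=ipZ+s\bar Z+\sigma U+\sigma'K,\\
[Z,\bar Z]&=-\bar\sigma Z+\sigma\bar Z+i(\gamma U+\gamma'K),\\
[X,U]&=\lambda U+\lambda'K-i\bar\eta Z+i\eta\bar Z,\\
[X,Z]&=tZ+i\epsilon[U,Z],\qquad [X,K]=\mu K,
\end{aligned}
\end{equation}
where $s,\sigma,\sigma',\eta$ are complex and the other constants are real. Put $\delta=2(t-\epsilon p)$. The definition of $\nu$ and \eqref{eqn:traces} give $\lambda+\mu=2\epsilon p-t$, and
\begin{equation}\label{eqn:linear}
\eta=\sigma',\ \ \gamma'=\delta\quad(\epsilon=0);\qquad
\eta=\sigma-\kappa\sigma',\ \ \gamma-\kappa\gamma'=\delta\quad(\epsilon=1).
\end{equation}

\begin{lemma}\label{lemma:jacobi}
For the brackets \eqref{eqn:normal}, the Jacobi identity is equivalent to
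\begin{align}
t\sigma+2i\epsilon s\bar\sigma+\eta\gamma&=0,\tag{J1}\\
\lambda'\sigma+(\mu-\lambda-t)\sigma'-2i\epsilon s\bar\sigma'&=\eta\gamma',\tag{J2}\\
\lambda p+2\epsilon\abs{s}^2+2\re(\bar\eta\sigma)&=0,\tag{J3}\\
(\lambda+2\epsilon p)s&=2i\eta\sigma,\tag{J4}\\
(\lambda-\delta)\gamma&=4\epsilon\abs{\sigma}^2,\tag{J5}\\
\lambda'\gamma+(\mu-\delta)\gamma'&=4\epsilon\re(\sigma\bar\sigma').\tag{J6}
\end{align}
\end{lemma}
\begin{proof}
The identity holds for all triples containing $K$. It holds for $(U,Z,\bar Z)$, as both $[U,[Z,\bar Z]]$ and $[[U,Z],\bar Z]+[Z,[U,\bar Z]]$ equal $\sigma[U,\bar Z]-\bar\sigma[U,Z]$. With $\Delta=\ad X$, the triple $(X,U,Z)$ gives
\[ip\Delta Z+s\Delta\bar Z+\sigma\Delta U+\mu\sigma'K=(\lambda+t-\epsilon p)[U,Z]+i\epsilon s[U,\bar Z]-i\eta[Z,\bar Z].\]
Its components along $U,K,Z,\bar Z$ are (J1)--(J4). The triple $(X,Z,\bar Z)$ gives
\[-\bar\sigma\Delta Z+\sigma\Delta\bar Z+i\gamma\Delta U+i\mu\gamma'K=\delta[Z,\bar Z]+i\epsilon\sigma[U,\bar Z]+i\epsilon\bar\sigma[U,Z].\]
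Its components along $U,K$ are (J5), (J6), and those along $Z,\bar Z$ repeat (J1).
\end{proof}

\section{Non-unimodular Lie algebras}
We now solve the equations of Lemma~\ref{lemma:jacobi}. The case $t=0$ is included for use in the next section.

\begin{table}[ht]
\caption{\label{table:N}Solutions of (J1)--(J6) with $t>0$. In each row $\epsilon=1$.}
\[\begin{array}{|l|cccccccc|l|}
\hline
&p&s&\sigma&\sigma'&\gamma&\gamma'&\lambda&\mu&\text{parameters}\\
\hline
\cN_2&t&-it&0&0&0&0&-2t&3t&t,\ \kappa,\ \lambda'\\
\cN_3&t/2&-it/2&0&0&0&-t/\kappa&-t&t&t,\ \kappa\neq0,\ \lambda'\\
\cN_4&3t/4&0&0&0&0&-t/(2\kappa)&0&t/2&t,\ \kappa\neq0,\ \lambda'\\
\cN_5&t&0&0&\sigma'&0&0&0&t&t,\ \kappa,\ \lambda',\ \sigma'\geq0\\
\cN_6&t+r&-ir&\sigma&\sigma'&\gamma&\gamma'&2r&t&t,\ \kappa\neq0,\ \gamma\neq0,\ \sigma\geq0\\
\hline
\end{array}\]
In the last row,
\[r=\frac{\sigma^2}{\gamma},\quad \sigma'=\frac{\sigma(\gamma+t+2r)}{\kappa\gamma},\quad \gamma'=\frac{\gamma+2r}{\kappa},\quad \lambda'=\frac{\gamma(2r-t)+2r(t+2r)}{\kappa\gamma}.\]
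\end{table}

\begin{lemma}\label{lemma:solve}
Assume that $p,s,\sigma,\sigma'$ are not all zero. If $t>0$, the solutions of {\rm(J1)--(J6)} are, up to rotating $Z$, exactly those of Table~\ref{table:N}. If $t=0$, then for every solution either $d\alpha=0$, or $X$ and $Y$ are central, or the frame is tubular after rotating $Z$.
\end{lemma}
\begin{proof}
In the present notation, the frame is tubular when $\sigma,\sigma'$ are real and $s=-ip$. We distinguish three cases.

\smallskip
\emph{Case 1: $\epsilon=0$.} Here $\eta=\sigma'$, $\gamma'=\delta=2t$ and $\mu=-t-\lambda$. Equations (J1), (J2), (J5), (J6) read
\[t\sigma+\gamma\sigma'=0,\quad \lambda'\sigma+(\mu-\lambda-3t)\sigma'=0,\quad(\lambda-2t)\gamma=0,\quad\lambda'\gamma=2t(2t-\mu).\]
Let $t>0$. If $\gamma=0$, then $\sigma=0$, $\mu=2t$, $\lambda=-3t$, and so $\sigma'=0$. If $\gamma\neq0$, then $\lambda=2t$, $\mu=-3t$ and $\lambda'\gamma=10t^2$. Multiplying the second equation by $\gamma$ gives $18t^2\sigma=0$, so again $\sigma=\sigma'=0$. In both cases $\lambda\neq0$, and (J3), (J4) give $p=s=0$, which is excluded.

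Let $t=0$. If $\gamma\neq0$, then $\sigma'=\lambda=\lambda'=0$, so $X$ and $Y$ are central. If $\gamma=0$ and $\lambda\neq0$, rotate $Z$ so that $\sigma$ is real. Then $\sigma'=\lambda'\sigma/(2\lambda)$ is real, and (J3), (J4) give $s=-ip$. If $\gamma=\lambda=0$ and $\sigma\neq0$, then $\lambda'=0$, and $\sigma'=0$ by (J4), so $X$ and $Y$ are central. If $\gamma=\lambda=\sigma=0$, no bracket has a component along $T$, so $d\alpha=0$.

\smallskip
\emph{Case 2: $\epsilon=1$, $\sigma=0$.} By \eqref{eqn:linear}, equations (J1)--(J5) become
\begin{gather}
(4p-4t-2\lambda+\gamma)\sigma'=2is\bar\sigma',\label{eqn:case2}\\
\kappa\gamma\sigma'=0,\quad\lambda p+2\abs{s}^2=0,\quad(\lambda+2p)s=0,\quad(\lambda-\delta)\gamma=0.\notag
\end{gather}
In particular, $s\neq0$ implies $\lambda=-2p$ and $\abs{s}=\abs{p}$. We claim that $\gamma\sigma'=0$. Otherwise $\kappa=0$ and $\gamma=\delta=\lambda$, so \eqref{eqn:case2} gives $2\abs{s}=3\abs{\lambda}\neq0$, whereas $2\abs{s}=\abs{\lambda}$. Also, multiplying (J6) by $\kappa$ shows that
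\begin{equation}\label{eqn:gammazero}
\gamma=0\quad\Longrightarrow\quad(\mu-\delta)\delta=0.
\end{equation}
\begin{itemize}
\item Let $s\neq0$, so that $\mu=4p-t$. If $\gamma=0$, then \eqref{eqn:gammazero} gives $p=t$ or $p=t/2$. For these values $\abs{8p-4t}\neq2\abs{p}$, so $\sigma'=0$ by \eqref{eqn:case2}. Thus $\sigma'=0$ whatever the value of $\gamma$, and we can rotate $Z$ so that $s=-ip$. This settles the case $t=0$. If $t>0$, then $\lambda-\delta=-2t$ forces $\gamma=0$. Using (J6) and \eqref{eqn:linear}, we obtain $\cN_2$ for $p=t$ and $\cN_3$ for $p=t/2$.
\item Let $s=p=0$. Then $\sigma'\neq0$, so $\gamma=0$ and $\lambda=-2t$. Hence $\mu=t$, $\delta=2t$, and \eqref{eqn:gammazero} gives $t=0$. Rotating $Z$ so that $\sigma'$ is real makes the frame tubular.
\item Let $s=0$ and $p\neq0$. Then $\lambda=0$, $\mu=2p-t$ and $\delta\gamma=0$. If $\delta\neq0$, then \eqref{eqn:gammazero} gives $p=3t/4$ and \eqref{eqn:case2} gives $\sigma'=0$; this is $\cN_4$. If $\delta=0$, then $p=\mu=t>0$ and $\gamma=\kappa\gamma'$, and (J6) reads $\gamma'(t+\kappa\lambda')=0$. For $\gamma'=0$ we obtain $\cN_5$. For $\gamma'\neq0$ we obtain $\cN_6$ with $\sigma=0$.
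\end{itemize}

\emph{Case 3: $\epsilon=1$, $\sigma\neq0$.} Rotate $Z$ so that $\sigma>0$. By (J5), $\gamma\neq0$. Set
\[r=\sigma^2/\gamma,\qquad s=-iw,\qquad\zeta=\sigma'-\sigma\gamma'/\gamma.\]
Then (J5) and (J1) are equivalent to $\lambda=\delta+4r$ and $\eta=-\sigma(t+2w)/\gamma$. Substituting, (J4) and (J3) become
\[t(w-r)=0,\qquad\abs{w-r}^2=(p-r)(p-r-t).\]
Equation (J6) determines $\lambda'$. Subtracting $\sigma/\gamma$ times (J6) from (J2), and computing $\kappa\zeta$ from \eqref{eqn:linear}, we find
\begin{equation}\label{eqn:zeta}
3(p-r-t)\zeta=(w-r)\bar\zeta,\qquad\kappa\zeta=\frac{\sigma}{\gamma}(3t+2w-2p).
\end{equation}
Let $t>0$. Then $w=r$, and $p=r$ or $p=r+t$. If $p=r$, the equations \eqref{eqn:zeta} give $\zeta=0$ and $\kappa\zeta\neq0$, which is absurd. If $p=r+t$, the first holds identically and the second shows that $\kappa\neq0$. Solving \eqref{eqn:linear} and (J6) for $\sigma',\gamma',\lambda'$ gives $\cN_6$.

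Let $t=0$, so that $\abs{w-r}=\abs{p-r}$. If $\zeta\neq0$, then \eqref{eqn:zeta} gives $w=p=r$ and $\kappa=0$. But then $\gamma=\delta=-2r$, contradicting $r\gamma=\sigma^2>0$. So $\zeta=0$, whence $\sigma'$ is real and $w=p$. The frame is tubular.

\smallskip
Conversely, substitution shows that each row of the table is a solution.
\end{proof}

\begin{proposition}\label{prop:N}
Up to equivalence, the hypo structures on non-unimodular Lie algebras are those defined by \eqref{eqn:normal} and Table~\ref{table:N}, together with the family $\cN_1$ whose non-zero brackets are
\[[X,Z]=tZ,\quad[Z,\bar Z]=2itY',\quad[X,Y']=2tY',\quad[X,T]=-3tT+cY',\]
where $Y'=Y+hT$, $t>0$ and $h,c\in\R$. Distinct families or parameters give inequivalent structures. The underlying Lie algebras are those listed in the introduction.
\end{proposition}
\begin{proof}
By Lemma~\ref{lemma:dichotomy}, either Lemma~\ref{lemma:solve} applies or the whole of $\lie{k}$ is central in $\lie{u}$. In the latter case $p$, $s$ and $N$ vanish, and the Jacobi identity reduces to $BC=2tC$. By \eqref{eqn:traces}, $C=2t(Y+hT)$ for some $h$, and $\tr B=-t$. This is $\cN_1$. The vectors $X,Y,T,K$ are determined by the structure, and $Z$ is determined up to rotation, so the parameters are invariants.

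We now identify the Lie algebras. In $\cN_1$, the ideal $\lie{u}$ is the sum of a Heisenberg algebra and a line, with $\ad X$-eigenvalues $t,t,2t$ and $-3t$; this is $D_4(1,-3)$. In $\cN_2$, $\cN_3$, $\cN_4$ we have $\lambda\neq\mu$, so $\lambda'$ can be removed by adding a multiple of $K$ to $Y$. For $\cN_2$ and $\cN_3$, the brackets of $\lie{u}$ are then $[Y,E]=2pF$ and $[E,F]=\gamma'K$, and $\ad X$ has eigenvalues $\lambda,t,t-2p,\mu$ on $Y,E,F,K$. This gives $D_4(-2,3)$ and $D_{15}(-1)$. For $\cN_4$, the elements $X$ and $Y$ act on the Heisenberg algebra $\Span{E,F,K}$ by a dilation and a rotation, giving $D_{22}$.

In $\cN_5$, the vector $Z'=Z-i\sigma'K/t$ satisfies $[Y,Z']=itZ'$ and $[X,Z']=0$. Adding a real combination of $Z',\bar Z'$ to $X$ and a multiple of $K$ to $Y$, we can make $[X,Y]=0$, and we obtain $\lie{e}(2)\oplus\aff$. In $\cN_6$ we have, modulo $K$,
\[[E,F]=\gamma Y+\sqrt2\sigma F,\quad[F,Y]=tE,\quad[Y,E]=\sqrt2\sigma Y+(t+2r)F.\]
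The symmetric matrix of these coefficients has determinant $\gamma t^2$, and it is definite exactly when $\gamma>0$. So $\lie{u}/\R K$ is $\lie{su}(2)$ for $\gamma>0$ and $\slr$ for $\gamma<0$ (see \cite{Milnor}). The radical is two-dimensional and $\lie{g}$ is not unimodular, so $\lie{g}$ is the direct sum of this simple algebra and $\aff$.
\end{proof}

\section{Unimodular Lie algebras}
In this section $\lie{q}$ is abelian, by Lemma~\ref{lemma:basic}. The nilpotent members of the following families were classified in \cite{Conti}.

\begin{proposition}\label{prop:U}
Up to equivalence, every hypo structure on a unimodular Lie algebra belongs to exactly one of the following families, and every member of these families is hypo. Brackets that are not mentioned are zero.
\begin{itemize}
\item[$\cU_1$.] $D$ is an abelian ideal, and $\ad T|_D$ is any $A\in\lie{sp}(D,\omega)$, taken up to conjugation by $\mathrm{U}(2)$.
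\item[$\cU_2$.] $X$ and $Y$ are central, and the components of $[E,F]$, $[F,T]$, $[T,E]$ along $T,E,F$ form any symmetric matrix with non-zero first row, taken up to rotations of the plane $\Span{E,F}$.
\item[$\cU_3$.] $[X,Y]=h_1T$ and $[E,F]=h_2T$, where $h_1\geq h_2$ and $h_1h_2\neq0$.
\item[$\cU_4$.] $K=Y-\kappa T$ is central, and
\[[X,T]=aF+cK,\quad[E,T]=aK,\quad[X,F]=\kappa aK,\qquad a,\kappa>0,\ c\in\R.\]
\item[$\cU_5,\cU_6$.] Let $\cA$ be the algebra $\R^3$, respectively $\R\oplus\C$. Let $\tr x$ be the trace of multiplication by $x\in\cA$, and $\cA_0=\ker\tr$. Then $\lie{g}=\cA_0\ltimes\cA$, with $\cA_0$ acting by multiplication. Both factors are $\omega$-isotropic, $D=\cA_0\oplus\cA_0v$, and
\[Ja=av,\qquad\omega(a,x)=\tr(\ell ax)\qquad(a\in\cA_0,\ x\in\cA).\]
Here $v,\ell\in\cA$ satisfy $\tr(\ell va^2)>0$ for $0\neq a\in\cA_0$, and $\alpha$ is any form with kernel $D$. The data are taken up to automorphisms of $\cA$ and the action $(v,\ell,\alpha)\mapsto(uv,u^{-1}\ell,\alpha\circ u^{-1})$ of the units of $\cA$.
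\item[$\cU_7$.] $\lie{q}$ has a unitary basis $V,Z$ such that $\Span{V,\bar V}$ is an abelian ideal, and
\[[Z,V]=0,\quad[Z,\bar V]=aV,\quad[T,V]=irV+s\bar V,\qquad a>0,\ r\neq0,\ s\geq0.\]
The brackets between $Z,\bar Z,T$ are the commutators of the $2\times2$ matrices by which they act on this ideal.
\end{itemize}
\end{proposition}
The families $\cU_5$ and $\cU_6$ are non-empty: take $v=1$, with $\ell=1$ and $\ell=(1,-1)$ respectively.
\begin{proof}
In each case $\lie{g}$ is unimodular and $\lie{q}$ is abelian. One checks directly that $\omega$ is closed; for $\cU_2$ and $\cU_7$, use the fact that every two-form on a three-dimensional unimodular Lie algebra is closed. So these structures are hypo by Lemma~\ref{lemma:complex}.

Conversely, take a hypo structure on a unimodular Lie algebra. By Lemma~\ref{lemma:basic}, it lies in $\cU_1$ if $d\alpha=0$. It lies in $\cU_1$ or $\cU_2$ if $D$ contains a central $J$-invariant plane, since three-dimensional unimodular brackets correspond to symmetric matrices \cite{Milnor}. We assume that neither situation occurs.

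\smallskip
\emph{Case 1: some closed one-form $\beta\neq0$ vanishes on $T$.} By Lemmas~\ref{lemma:dichotomy} and~\ref{lemma:solve}, there is a tubular frame; note that the frame is tubular if all of $\lie{k}$ is central in $\lie{u}$. By \eqref{eqn:tube}, the abelian subalgebra $\lie{b}=\Span{X,E}$ acts on the abelian ideal $\lie{m}=J\lie{b}\oplus\R T$ by traceless matrices. Denote this action by juxtaposition. Since $\lie{q}$ is abelian and $\omega$ is closed,
\begin{equation}\label{eqn:cocycles}
a(Jb)=b(Ja),\qquad\omega(a,bx)=\omega(b,ax)\qquad(a,b\in\lie{b},\ x\in\lie{m}).
\end{equation}
The action is faithful, because if $b$ acts as zero then $b$ and $Jb$ are central. We are free to choose the orthonormal basis $X,E$ of $\lie{b}$. The three weights of $\lie{b}$ on $\lie{m}_\C$ have sum zero, and their span is invariant under conjugation.
\begin{itemize}
\item Suppose that the weights span $\lie{b}^*_\C$. They are then pairwise independent. The commutant $\cA$ of $\lie{b}$ in $\operatorname{End}\lie{m}$ is $\R^3$ or $\R\oplus\C$, and we can identify $\lie{m}=\cA$, $\lie{b}=\cA_0$. Choose an invertible $b\in\lie{b}$, and define $v,\ell$ by $Jb=bv$ and $\omega(b,x)=\tr(\ell bx)$. By \eqref{eqn:cocycles} the same formulae hold for all elements of $\lie{b}$. We obtain $\cU_5$ or $\cU_6$.

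\item Suppose that the weights span a line. We may assume that $E$ acts nilpotently, and $X$ does not. As $X$ commutes with a non-zero nilpotent matrix, its eigenvalues are $c,c,-2c$ with $c\neq0$. Hence $X$ is invertible and $E^2=0$. By \eqref{eqn:cocycles}, $F=X^{-1}EY$ and
\[1=\omega(E,F)=\omega(X,EX^{-1}F)=\omega(X,X^{-2}E^2Y)=0,\]
which is absurd.

\item Suppose that the weights vanish, and all non-zero elements of $\lie{b}$ have rank one. Then they have a common kernel or a common image. In the first case the images of $X$ and $E$ are independent, so $XF=EY$ shows that the common kernel is $\Span{Y,F}$. This plane contains the images, so $d\alpha=0$, which we have excluded. In the second case $Xx=\xi(x)K$ and $Ex=\xi'(x)K$, with $\xi,\xi'$ independent and $K$ central. The second equation of \eqref{eqn:cocycles} gives $\omega(X,K)=\omega(E,K)=0$, so $K$ is a multiple of $T$. Thus $T$ is central and spans $[\lie{g},\lie{g}]$. The form $d\alpha$ has type $(1,1)$ on $D$, and diagonalizing it gives $\cU_3$.

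\item Suppose that the weights vanish, and some $n\in\lie{b}$ has rank two. Then $\lie{b}=\Span{n,n^2}$, and we take $E$ proportional to $n^2$. Let $K$ span the image of $E$; it is central. The plane $X\lie{m}$ is the kernel of $E$, and also the preimage of $\R K$ under $X$. It contains $F$, because $XF=EY$. Applying \eqref{eqn:cocycles} to an $x\in X\lie{m}$ with $Xx=K$ gives $\omega(E,K)=0$, so $K\in\Span{Y,T}$. Applying it to an $x$ with $Xx=F$ gives $\omega(X,K)\neq0$. We may thus write $K=Y-\kappa T$. Since $EY=XF\neq0$, we have $\kappa\neq0$ and $ET=aK$ with $a\neq0$. Now \eqref{eqn:cocycles} gives $XF=\kappa aK$ and $XT=aF+cK$. Changing the signs of $(X,Y)$ and $(E,F)$ if necessary, we obtain $\cU_4$.
\end{itemize}

\emph{Case 2: $\lie{g}=[\lie{g},\lie{g}]+\R T$, and $\lie{g}$ is solvable.} Then $\lie{n}=[\lie{g},\lie{g}]$ is a four-dimensional nilpotent ideal. The form $\omega$ is non-degenerate on $\lie{n}$ and preserved by $\ad T$. Let $\lie{n}=\lie{n}_0\oplus\lie{n}_1$ be the Fitting decomposition, with $\ad T$ nilpotent on $\lie{n}_0$ and invertible on $\lie{n}_1$. Since $\ad T$ is surjective on $\lie{n}/[\lie{n},\lie{n}]$, we have $\lie{n}_0\subset[\lie{n},\lie{n}]$, and the latter has dimension at most two. Moreover, $\omega$ is non-degenerate on $\lie{n}_0$.

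If $\lie{n}_0\neq0$, it follows that $\lie{n}_0=[\lie{n},\lie{n}]$ is two-dimensional and abelian, and $[\lie{n}_0,\lie{n}_1]\subset\lie{n}_1\cap\lie{n}_0=0$. But then $[\lie{n},\lie{n}]=[\lie{n}_1,\lie{n}_1]$ has dimension at most one, a contradiction. So $\ad T$ is invertible on $\lie{n}$. By Lie's theorem, $\ad(T+x)$ is invertible on $\lie{n}_\C$ for all $x\in\lie{n}_\C$. As $\lie{q}$ is abelian and meets $\lie{n}_\C$, it must be contained in $\lie{n}_\C$. Hence $D=\lie{n}$ and $d\alpha=0$, which we have excluded.

\smallskip
\emph{Case 3: $\lie{g}=[\lie{g},\lie{g}]+\R T$, and $\lie{g}$ is not solvable.} By Levi's theorem, the non-solvable Lie algebras of dimension five are
\begin{equation}\label{eqn:nonsolvable}
\lie{s}\oplus\R^2,\qquad\lie{s}\oplus\aff,\qquad\slr\ltimes\R^2,
\end{equation}
where $\lie{s}$ is $\lie{su}(2)$ or $\slr$. Only the last is unimodular with $b_1\leq1$. The projection of $\lie{q}$ to $\lie{sl}(2,\C)$ is abelian, so $\lie{q}$ contains a unit vector $V\in\C^2$. Then $V,\bar V$ span $\C^2$, and $\omega$ is non-degenerate on $\R^2$. The $\omega$-orthogonal complement of this ideal is a subalgebra, hence a Levi factor. Its complexification is spanned by $Z,\bar Z,T$, where $Z\in\lie{q}$ is a unit vector orthogonal to $V$. Since $Z$ is a non-zero traceless matrix that kills $V$, we have $[Z,\bar V]=aV$ with $a\neq0$. Since $T$ is real, traceless and independent of $Z,\bar Z$, we have $[T,V]=irV+s\bar V$ with $r$ real and non-zero. Rotating $V$ and then $Z$, we obtain $\cU_7$.

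\smallskip
It remains to compare the structures. The family $\cU_1$ is characterized by $d\alpha=0$, and the other families have pairwise different Lie algebras, as listed in the introduction. The equivalences in $\cU_1$ and $\cU_3$ are clear. In $\cU_2$ the central $J$-invariant plane in $D$ is unique, since $d\alpha\neq0$. In $\cU_4$ the centre is $\R K$ and $[\lie{g},\lie{g}]\cap D=\R F$, so the frame is determined up to the signs used above. In $\cU_5$ and $\cU_6$, an equivalence preserves $\cA=[\lie{g},\lie{g}]$ and $\cA_0=J(D\cap\cA)$, so it is an automorphism of $\cA$ followed by multiplication by a unit. In $\cU_7$, the vectors $V$ and $Z$ are determined up to rotation.
\end{proof}

\section{Homogeneous spaces with isotropy}
\label{sec:isotropy}
We now let $\lie{h}\neq0$. The isotropy representation embeds $\lie{h}$ in $\lie{su}(2)$, so $\lie{h}$ is $\lie{u}(1)$ or $\lie{su}(2)$. A Killing field is determined by its value and covariant derivative at a point, so $\lie{g}$ has an $\lie{h}$-invariant scalar product. We use an invariant complement of $\lie{h}$ to lift $D$ and $T$ to $\lie{g}$, and write $D^{1,0}=\lie{q}\cap D_\C$. The case $\lie{g}=\lie{so}(4)$ of the next result is contained in \cite{FH}.

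\begin{proposition}\label{prop:I}
The invariant hypo structures with $\lie{h}\neq0$ are the following.
\begin{itemize}
\item[$\cI_1$.] $\lie{h}=\R H$, and $D^{1,0}$ has a unitary basis $Z_1,Z_2$ for which the non-zero brackets are, up to conjugation,
\begin{align*}
[H,Z_1]&=iZ_1,&[T,Z_1]&=irZ_1+S\bar Z_2,&[Z_1,\bar Z_1]&=ih_1(T+rH),\\
[H,Z_2]&=-iZ_2,&[T,Z_2]&=irZ_2+S\bar Z_1,&[Z_2,\bar Z_2]&=ih_2(T-rH),
\end{align*}
and $[Z_1,Z_2]=-h_1SH$. The constants are real, with $h_1\geq h_2$, $S\geq0$ and $S(h_1-h_2)=0$.
\item[$\cI_2$.] $\lie{h}=\lie{su}(D^{1,0})$ commutes with $T$, and for $Z,W\in D^{1,0}$
\[[T,Z]=irZ,\quad[Z,W]=0,\quad[Z,\bar W]=ih\langle Z,W\rangle T-\tfrac23hr\,(Z\otimes W^*)_0.\]
Here $h,r\in\R$, $\langle Z,W\rangle=-i\omega(Z,\bar W)$, and $(Z\otimes W^*)_0\in\lie{h}_\C$ is the traceless part of $V\mapsto\langle V,W\rangle Z$.
\end{itemize}
Distinct parameters give inequivalent structures, and each structure is realized on a simply connected homogeneous space.
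\end{proposition}
\begin{proof}
Let $\lie{h}=\R H$, with $H$ acting on $Z_1,Z_2$ as stated. The map $\ad T$ commutes with $\ad H$ and preserves $\omega$, so
\[[T,Z_1]=ir_1Z_1+S\bar Z_2,\qquad[T,Z_2]=ir_2Z_2+S\bar Z_1,\]
with $r_1,r_2$ real. Adding a multiple of $H$ to $T$ and rotating $Z_1$, we arrange that $r_1=r_2=r$ and $S\geq0$. Comparing eigenvalues of $\ad H$, and using the fact that $\lie{q}$ is a subalgebra, we find
\[[Z_1,\bar Z_2]=0,\qquad[Z_1,Z_2]=bH,\qquad[Z_j,\bar Z_j]=i(h_jT+k_jH).\]
The Jacobi identities for $(Z_1,Z_2,\bar Z_1)$ and $(Z_1,Z_2,\bar Z_2)$ read
\[k_1=h_1r,\quad b=-h_1S;\qquad k_2=-h_2r,\quad b=-h_2S.\]
Those containing $T$ reduce to
\[S(h_1-h_2)=0,\qquad 2rb+S(k_1-k_2)=0,\qquad S(b-\bar b)=0,\]
which follow from the previous ones. Exchanging $Z_1$ with $Z_2$ and $H$ with $-H$ exchanges $h_1$ with $h_2$, and there is no other freedom affecting the constants. This gives $\cI_1$.

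Let $\lie{h}=\lie{su}(2)$. Then $\ad T|_D$ commutes with $\lie{h}$ and preserves $\omega$, so it is a multiple of $J$. The module $\Lambda^2D^{1,0}$ is trivial and $\lie{q}$ has no trivial summand, so $[Z,W]=0$. By Schur's lemma,
\[[Z,\bar W]=ih\langle Z,W\rangle T+k(Z\otimes W^*)_0\]
for real constants $h,k$. The Jacobi identity reduces to the symmetry in $Z$ and $V$ of
\[[[Z,\bar W],V]=k\langle V,W\rangle Z-(hr+\tfrac12k)\langle Z,W\rangle V,\]
that is, to $k=-\frac23hr$. This gives $\cI_2$.

In both families $[D,D]$ lies in the kernel of $\omega$, so $\omega$ is closed. The trace condition of Lemma~\ref{lemma:complex} holds for $\lie{h}\subset\lie{su}(2)$, and for $Z\in D^{1,0}$ because $\ad Z$ exchanges $D_\C$ with $(\lie{h}+\R T)_\C$.

Finally, $\lie{h}$ generates a closed subgroup of the simply connected group with Lie algebra $\lie{g}$. For $\lie{su}(2)$ this is clear. In $\cI_1$ with $r=S=0$ it holds because $H\notin[\lie{g},\lie{g}]$. Otherwise $\lie{g}$ has trivial centre, so the centre of the group is discrete, and it contains $\exp(2\pi H)$.
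\end{proof}

\begin{remark}
We shall need the following information on these Lie algebras. In $\cI_1$ with $S=0$ and $h_1h_2r\neq0$, the algebra $\lie{g}$ is a sum of two simple ideals. The $j$-th ideal is $\lie{su}(2)$ if $h_jr>0$ and $\slr$ if $h_jr<0$. If $S>0$ and $h_1=h_2=h\neq0$, set $Q_\pm=Z_1\pm i\bar Z_2$. Then
\[[T,Q_\pm]=i(r\pm S)Q_\mp,\quad[Q_\pm,\bar Q_\pm]=2ih(r\pm S)H,\quad[Q_+,\bar Q_-]=2ihT.\]
Rescaling $T$ and $Q_\pm$ shows that $\lie{g}$ depends only on the signs of $h(r\pm S)$. If one of them is negative, $\lie{g}$ contains $\slr$. If both are positive, $\lie{g}=\lie{so}(4)$, as in the case $S=0$. If one is positive and the other is zero, $\lie{g}=\lie{e}(3)$. Similarly, in $\cI_2$ one finds $\lie{su}(3)$ for $hr>0$ and $\lie{su}(2,1)$ for $hr<0$.
\end{remark}

Combining Propositions~\ref{prop:N}, \ref{prop:U} and \ref{prop:I}, we obtain:
\begin{theorem}\label{thm:main}
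Let a connected Lie group act transitively and effectively on a five-manifold, preserving a hypo structure. Then the induced structure on $(\lie{g},\lie{h})$ is equivalent to a member of exactly one of the families
\[\cU_1,\dotsc,\cU_7,\qquad\cN_1,\dotsc,\cN_6,\qquad\cI_1,\cI_2.\]
This member is unique, up to the identifications stated in Proposition~\ref{prop:U}. Conversely, every member of these families defines a simply connected homogeneous hypo manifold.
\end{theorem}

\begin{corollary}\label{cor:algebras}
A Lie algebra of dimension five has a hypo structure if and only if it is not solvable, or it is $\R^4\rtimes_A\R$ with $A\in\lie{sp}(4,\R)$, or it is one of
\begin{gather*}
D_1,\quad D_2,\quad D_4(1,-3),\quad D_4(-2,3),\quad D_{15}(-1),\\
D_{18}(-1,-1),\quad D_{20}(-2,0),\quad D_{22},\quad\lie{e}(2)\oplus\aff.
\end{gather*}
\end{corollary}
\begin{proof}
The Lie algebras \eqref{eqn:nonsolvable} occur in $\cU_2$, $\cN_6$ and $\cU_7$. A solvable Lie algebra in $\cU_2$ has the form $\R^4\rtimes_A\R$ with $A\in\slr\subset\lie{sp}(4,\R)$.
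\end{proof}

\begin{remark}
The list in \cite{CFS} also contains $D_4(-1/2,-3/2)$. This is isomorphic to $D_4(-2,3)$, as one sees by exchanging $e^2$ with $e^3$ and rescaling $e^1$ and $e^5$.
\end{remark}

\section{Complete metrics}
Let $M$ be a complete, connected six-manifold with a parallel $\SU(3)$-structure, whose K\"ahler form and complex volume form we denote by $\Omega$ and $\Psi$. Let $G$ be a closed connected group of isometries that preserves $\Omega$ and $\Psi$ and has an orbit of codimension one. The group acts effectively on a principal orbit and preserves the induced hypo structure, so Theorem~\ref{thm:main} applies. We identify elements of $\lie{g}$ with Killing fields on $M$; these are real holomorphic, and the metric is Ricci-flat.

\begin{lemma}\label{lemma:parallel}
Suppose that $\lie{g}$ has a non-zero abelian ideal $\lie{a}$ that projects isomorphically onto a $J$-invariant subspace of $D$. Then the elements of $\lie{a}$ are parallel vector fields on $M$.
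\end{lemma}
\begin{proof}
Elements $P,P'\in\lie{a}$ commute and preserve the closed form $\Omega$, so $\Omega(P,P')$ is constant. The resulting form on $\lie{a}$ is non-degenerate, so $\lie{a}$ injects into every tangent space. Let $\dim\lie{a}=2m$.

Since $\lie{a}$ is an ideal, its image is a complex subspace at each point of the principal orbit. Thus the holomorphic bundle map $M\times\lie{a}_\C\to T^{1,0}M$ has rank $m$ along a real hypersurface. It therefore has rank at most $m$ everywhere, and exactly $m$ by injectivity. Each $x\in M$ then determines a complex structure $J_x$ on $\lie{a}$, compatible with $\Omega$. Its $(0,1)$-space is the kernel of the bundle map, so $x\mapsto J_x$ is a holomorphic map into the Siegel space, which is a bounded domain.

Bounded harmonic functions on a complete manifold of non-negative Ricci curvature are constant \cite{Yau}. Hence $J_x$ is constant, and so is $\abs{P}^2=\Omega(P,J_xP)$. Bochner's formula $\frac12\Delta\abs{P}^2=\abs{\nabla P}^2$ gives $\nabla P=0$.
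\end{proof}

\begin{theorem}\label{thm:complete}
If the holonomy of $M$ is equal to $\SU(3)$, then $G$ is compact, with Lie algebra $\lie{so}(4)$ or $\lie{su}(3)$.
\end{theorem}
Both cases occur, for instance in Stenzel's metric on $T^*S^3$ \cite{Stenzel} and Calabi's metric on the canonical bundle of $\C P^2$ \cite{Calabi}.
\begin{proof}
The metric is real-analytic, so the hypothesis rules out non-zero parallel vector fields on any open set.

First, $G$ has polynomial growth. Let $m$ be a left Haar measure, $W$ a compact neighbourhood of the identity, and $B(x,R)$ the metric ball about a fixed point $x$. For each $y\in M$, the set of $g\in G$ with $y\in gB(x,1)$ lies in a left translate of the compact set $\{g\mid d(gx,x)\leq2\}$. By Fubini's theorem and Bishop's inequality,
\[m(W^n)\operatorname{vol}B(x,1)\leq c_1\operatorname{vol}B(x,c_2n)\leq c_3n^6.\]
For a connected Lie group of polynomial growth, all eigenvalues of the maps $\ad z$, $z\in\lie{g}$, are purely imaginary \cite{Guivarch,Jenkins}. This excludes $\cN_1,\dotsc,\cN_6$, $\cU_5$, $\cU_6$, and every Lie algebra containing $\slr$, in particular $\cU_7$.

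Lemma~\ref{lemma:parallel} excludes $\cU_1$, $\cU_2$, the members of $\cI_1$ with $h_1h_2=0$, and those of $\cI_2$ with $h=0$. By Theorem~\ref{thm:main} and the remark after Proposition~\ref{prop:I}, either $\lie{g}$ is $\lie{so}(4)$ or $\lie{su}(3)$, in which case $G$ is compact, or one of the following holds:
\begin{enumerate}
\item[(i)] $\lie{g}$ has a one-dimensional centre and a five-dimensional nilpotent ideal $\lie{n}$; this covers $\cU_3$, $\cU_4$, $\cI_1$ with $r=S=0$, and $\cI_2$ with $r=0$;
\item[(ii)] $\lie{g}=\lie{e}(3)$.
\end{enumerate}

Some orbit has dimension at most four. Otherwise, the shape operator $L$ of the orbits would be defined along the whole of each normal geodesic, and would satisfy
\[(\tr L)'=-\tr L^2\leq-\tfrac15(\tr L)^2\]
for all time. This forces $L=0$, making the unit normal parallel. Let $x$ lie on an orbit of dimension at most four, with isotropy algebra $\lie{g}_x$. As in \cite{BCFG}, an element of $\lie{g}_x$ that lies in a nilpotent ideal is central, because its adjoint action is both semisimple and nilpotent.

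In case (i), $\lie{g}_x\cap\lie{n}$ is non-zero for reasons of dimension. It is therefore spanned by a central element $P$, and the orbit of $x$ has dimension four. The field $P$ vanishes on this orbit, so $(\nabla P)_x$ is a non-zero element of $\lie{su}(3)$ whose kernel has real dimension at least four. No such element exists.

In case (ii), $\lie{g}_x$ has dimension at least two and meets the ideal $\R^3$ trivially, so it is isomorphic to $\lie{so}(3)$. The restriction of $\Omega$ to this ideal is constant and $\lie{so}(3)$-invariant, hence zero. Thus there are holomorphic coordinates $z=u+iv$ centred at $x$ in which the ideal is spanned by the $\partial/\partial u_j$ and $\lie{g}_x$ acts by the standard rotations. Since $\Omega$ is closed, the metric has the form
\[\sum_{j,k}\frac{\partial^2\phi}{\partial v_j\partial v_k}(du_j\,du_k+dv_j\,dv_k),\]
and by averaging we may take $\phi$ to be a function of $\rho=\abs{v}$. By invariance, $\Psi$ is a constant multiple of $dz_1\wedge dz_2\wedge dz_3$, so the Hessian determinant $\phi''(\phi'/\rho)^2$ is constant. As $\phi'(0)=0$, it follows that $\phi'$ is a multiple of $\rho$. The metric is then flat near $x$, a contradiction.
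\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{AFV} A.~Andrada, A.~Fino and L.~Vezzoni, A class of Sasakian 5-manifolds, \emph{Transform. Groups} 14 (2009), 493--512.
\bibitem{AFFU} L.~C.~de Andr\'es, M.~Fern\'andez, A.~Fino and L.~Ugarte, Contact 5-manifolds with $\SU(2)$-structure, arXiv:0706.0386.
\bibitem{BCFG} F.~Belgun, V.~Cort\'es, M.~Freibert and O.~Goertsches, On the boundary behaviour of left-invariant Hitchin and hypo flows, arXiv:1405.1866.
\bibitem{Calabi} E.~Calabi, M\'etriques k\"ahl\'eriennes et fibr\'es holomorphes, \emph{Ann. Sci. \'Ecole Norm. Sup.} 12 (1979), 269--294.
\bibitem{Conti} D.~Conti, $\SU(3)$-holonomy metrics from nilpotent Lie groups, arXiv:1108.2450.
\bibitem{CFS} D.~Conti, M.~Fern\'andez and J.~A.~Santisteban, Solvable Lie algebras are not that hypo, \emph{Transform. Groups} 16 (2011), 51--69.
\bibitem{CS} D.~Conti and S.~Salamon, Generalized Killing spinors in dimension 5, \emph{Trans. Amer. Math. Soc.} 359 (2007), 5319--5343.
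\bibitem{DMT} B.~Doubrov, J.~Merker and D.~The, Classification of simply-transitive Levi non-degenerate hypersurfaces in $\C^3$, arXiv:2010.06334.
\bibitem{FK} G.~Fels and W.~Kaup, Classification of Levi degenerate homogeneous CR-manifolds in dimension 5, arXiv:math/0610375.
\bibitem{FIMU} M.~Fern\'andez, S.~Ivanov, V.~Mu\~noz and L.~Ugarte, Nearly hypo structures and compact nearly K\"ahler 6-manifolds with conical singularities, arXiv:math/0602160.
\bibitem{FH} L.~Foscolo and M.~Haskins, New $G_2$-holonomy cones and exotic nearly K\"ahler structures on $S^6$ and $S^3\times S^3$, arXiv:1501.07838.
\bibitem{Guivarch} Y.~Guivarc'h, Croissance polynomiale et p\'eriodes des fonctions harmoniques, \emph{Bull. Soc. Math. France} 101 (1973), 333--379.
\bibitem{Jenkins} J.~W.~Jenkins, Growth of connected locally compact groups, \emph{J. Funct. Anal.} 12 (1973), 113--127.
\bibitem{Loboda} A.~V.~Loboda, Holomorphically homogeneous real hypersurfaces in $\C^3$, arXiv:2006.07835.
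\bibitem{Milnor} J.~Milnor, Curvatures of left invariant metrics on Lie groups, \emph{Adv. Math.} 21 (1976), 293--329.
\bibitem{Stenzel} M.~B.~Stenzel, Ricci-flat metrics on the complexification of a compact rank one symmetric space, \emph{Manuscripta Math.} 80 (1993), 151--163.
\bibitem{Yau} S.-T.~Yau, Harmonic functions on complete Riemannian manifolds, \emph{Comm. Pure Appl. Math.} 28 (1975), 201--228.
\end{thebibliography}
\end{document}
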